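\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Oh}{\mathscr{O}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\QQ}{\mathscr{Q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\catqot}{/\hskip-3pt/}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Isom}{\mathscr{I}\!\mathit{som}}
\newcommand{\SHom}{\mathscr{H}\!\mathit{om}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\df}{df}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[subsection]
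\newtheorem*{MThm}{\sc Main Theorem}
\newtheorem{Prop}[Thm]{\sc Proposition}
\newtheorem{Lem}[Thm]{\sc Lemma}
\newtheorem{Fact}[Thm]{\sc Facts}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}

\begin{document}

\title{A Direct Construction of the Moduli Space of\\ Singular Principal Bundles in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short construction of the quasi-projective moduli space of semistable singular principal bundles on a smooth projective variety over an algebraically closed field of any characteristic. It uses neither decorated sheaves nor a stability parameter.
\end{abstract}

\tableofcontents

\section{Introduction}

This article contains a new proof of the main theorem of G\'omez, Langer, Schmitt, and Sols \cite{GLSS}: semistable singular principal bundles with semisimple structure group have a quasi-projective coarse moduli space, whatever the dimension of the base variety and the characteristic of the ground field. We obtain the theorem in its original generality, including the base change property and the description of the closed points.

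Semistability for principal $G$-bundles is due to Ramanathan \cite{Ra1}, who also constructed the moduli spaces over compact Riemann surfaces \cite{Ra2}. Balaji and Parameswaran treated curves in large characteristic \cite{BP}. In higher dimensions, singular objects have to be admitted, as in Gieseker's work on vector bundles \cite{Gie}. Over the complex numbers, this was done by G\'omez and Sols \cite{GS} and by Schmitt \cite{Sch1}, \cite{Sch2}. Their method is to regard a principal bundle as a decorated sheaf. It was carried over to all characteristics in \cite{GLSS}, and to singular varieties in characteristic zero in \cite{La3}. More recently, G\'omez, Fernandez Herrero, and Zamora \cite{GHZ} gave a stack theoretic construction, which yields a proper algebraic space in characteristic zero. To our knowledge, the method of \cite{GLSS} has remained the only one that covers all dimensions and characteristics.

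That method has several stages. One first constructs projective moduli spaces for a larger class of objects, the $\delta$-semistable dispo sheaves (\cite{GLSS}, Section 4.5). One proves that these objects are bounded independently of the parameter $\delta$ and that $\delta$-semistability stabilizes for large $\delta$ (Section 4.2). Then one passes to pseudo $G$-bundles (Sections 5.1--5.3) and identifies the asymptotic semistability condition with the intrinsic one (Sections 2.1 and 5.4).

None of these stages occurs below. We map the parameter space of singular principal bundles injectively to a single linear representation, by evaluating $G$-invariant polynomials on global sections. For $G=\SL_r$, this is Gieseker's map. Three observations make this sufficient.
\begin{itemize}
\item A one parameter subgroup which has a limit in this representation yields a parabolic reduction over the \emph{algebraic closure} of the function field (Lemma \ref{lem:lift}).
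\item No descent theorem is needed for this reduction. If it is not defined over the function field, then its flag contains too few global sections (Proposition \ref{prop:sections}). This is why the characteristic plays no role.
\item For a semistable object, every such limit is therefore an admissible deformation, and so lies in the parameter space. This alone produces the quotient (Proposition \ref{prop:quotient}). The boundary of the parameter space is never examined.
\end{itemize}

We use the terminology of \cite{GLSS} for moduli spaces. A \emph{coarse moduli space} for the functors $\underline{\rm M}^{\rm (s)s}$ of (semi)stable objects is a scheme ${\rm M}^{\rm ss}$, together with an open subscheme ${\rm M}^{\rm s}$ and natural transformations $\vartheta^{\rm (s)s}\colon \underline{\rm M}^{\rm (s)s}\to h_{{\rm M}^{\rm (s)s}}$, subject to three conditions.
\begin{enumerate}
\item ${\rm M}^{\rm (s)s}$ corepresents $\underline{\rm M}^{\rm (s)s}$. This remains true after every flat base change and, in characteristic zero, after every base change (cf.\ \cite{HL}, Definition 2.2.1).
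\item $\vartheta^{\rm s}$ identifies the closed points of ${\rm M}^{\rm s}$ with the isomorphy classes of stable objects.
\item $\vartheta^{\rm ss}$ identifies the closed points of ${\rm M}^{\rm ss}$ with the S-equivalence classes of semistable objects.
\end{enumerate}

\subsection{Quasi-projective moduli spaces}

Let $(X,\Oh_X(1))$ be a polarized smooth projective variety of dimension $d\ge 1$ over an algebraically closed field $k$. Let $G$ be a connected semisimple group, embedded as a closed subgroup of $\SL(V)$ by a faithful representation $\varrho$. Put $r:=\dim V$ and $W:=V^\vee$.

Consider a torsion free sheaf $\A$ of rank $r$ with trivial determinant and a homomorphism of $\Oh_X$-algebras $\tau\colon \Sym^\star(\A\otimes V)^G\to\Oh_X$. Over the open set where $\A$ is locally free, $\tau$ is a section $\sigma$ of $\SHom(\A,W\otimes\Oh_X)\catqot G$. The pair $(\A,\tau)$ is a \emph{singular principal $G$-bundle} if $\sigma$ takes its values in $\Isom(\A,W\otimes\Oh_X)/G$. The preimage of $\sigma$ in $\Isom(\A,W\otimes\Oh_X)$ is then a principal $G$-bundle $\PP$ over this open set, and $\A$ is the associated bundle with fiber $W$.

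A one parameter subgroup $\nu$ of $G$ defines the parabolic subgroup
\[
Q_G(\nu):=\bigl\{\,g\in G\mid \lim_{z\to\infty}\nu(z)g\nu(z)^{-1}\text{ exists}\,\bigr\}.
\]
For every $j\in\Z$, this group preserves the sum $W_j(\nu)\subseteq W$ of the weight spaces of weight at most $j$. A \emph{reduction of $(\A,\tau)$ to $\nu$} is a section $\beta$ of $\PP/Q_G(\nu)$ over an open set whose complement in $X$ has codimension at least two. Equivalently, it is a principal $Q_G(\nu)$-bundle $\QQ\subseteq\PP$ over such a set. Let $\A_j(\beta)\subseteq\A$ be the saturated subsheaf which extends the bundle with fiber $W_j(\nu)$ associated to $\QQ$. Writing $P(\cdot)$ for the Hilbert polynomial, set
\[
M(\beta):=\sum_{j\in\Z}\Bigl(\frac{\rk\A_j(\beta)}{r}\cdot P(\A)-P\bigl(\A_j(\beta)\bigr)\Bigr).
\]
This is the polynomial $M(\A,\tau;\beta)$ of \cite{GLSS}, because a subsheaf which carries the weight $\alpha_i$ there occurs here for exactly $r\alpha_i$ values of $j$. One calls $(\A,\tau)$ \emph{semistable} if $M(\beta)\succeq 0$, and \emph{stable} if $M(\beta)\succ0$, for all reductions to non-trivial one parameter subgroups. Polynomials are compared by their values at large arguments.

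A reduction $\beta$ of a semistable object is \emph{admissible} if $M(\beta)=0$. Put $\gr\A:=\bigoplus_j\A_j(\beta)/\A_{j-1}(\beta)$. A point $\varphi$ of $\QQ$ induces an isomorphism $\gr\varphi$ from the fiber of $\gr\A$ to $\gr W=W$. Replacing $\varphi$ by $g\varphi$, $g\in Q_G(\nu)$, multiplies $\gr\varphi$ by $\lim\nu(z)g\nu(z)^{-1}\in G$. The classes of the maps $\gr\varphi$ thus make $\gr\A$ a singular principal $G$-bundle (see Section \ref{sub:ext}), the \emph{admissible deformation} $\df_\beta(\A,\tau)$. In other words, one extends the structure group of $\QQ$ to the Levi factor of $Q_G(\nu)$ and then to $G$. \emph{S-equivalence} is the equivalence relation generated by isomorphy and by $(\A,\tau)\sim\df_\beta(\A,\tau)$, as in \cite{GLSS}, Remark 5.4.3.

For a polynomial $P$, let $\underline{\rm M}^{\rm (s)s}_P(\varrho)$ be the functor of isomorphy classes of families of (semi)stable singular principal $G$-bundles with $P(\A)=P$. Families are recalled in Section \ref{sub:ext}.

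\begin{MThm}[G\'omez--Langer--Schmitt--Sols]
The functors $\underline{\rm M}^{\rm (s)s}_P(\varrho)$ have a coarse moduli space ${\rm M}^{\rm ss}_P(\varrho)$, and it is a quasi-projective scheme.
\end{MThm}

\begin{Rem*}
i) No result of \cite{GLSS} is used. Besides standard GIT and sheaf theory, we quote two earlier theorems which are quoted in \cite{GLSS} as well. These are Langer's boundedness theorem for sheaves (Facts \ref{fact:sheaves}, i) and the bound for the instability of associated bundles (Theorem \ref{thm:RRL}). They enter only in Proposition \ref{prop:bounded}.

ii) Several devices are borrowed. The parameter space is essentially that of \cite{Sch1} and \cite{GLSS}, Section 5.3. The use of polyhedral cones to reduce to finitely many types of filtrations goes back to \cite{Sch3}. The division of subsheaves into those of bounded and those of very negative degree is the usual one, see \cite{HL}, Section 4.4, and \cite{GLSS}, Section 4.5. The auxiliary coordinate in Lemma \ref{lem:lift} and the use of a character in Proposition \ref{prop:quotient} follow King \cite{King}.

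iii) The paper \cite{GLSS} also constructs moduli spaces of pseudo $G$-bundles and proves, under restrictions on the characteristic, that ${\rm M}^{\rm ss}_P(\varrho)$ is projective. These are separate theorems, and we do not reprove them.
\end{Rem*}

\subsection{Notation}

Schemes are of finite type over the field in question, and points are closed unless stated otherwise. An open subset of $X$ is \emph{big} if its complement has codimension at least two. Passing to a power of $\Oh_X(1)$ does not change the moduli problem, so we take $\Oh_X(1)$ very ample. We assume that $P$ is the Hilbert polynomial of a sheaf of rank $r$ and degree zero, since otherwise there are no objects.

All limits are taken for $z\to\infty$. If a one parameter subgroup $\lambda$ acts on a vector space $E$, then $E^j(\lambda)$ is the weight space of weight $j$, and $E_j(\lambda):=\bigoplus_{i\le j}E^i(\lambda)$. Filtrations are increasing and indexed by $\Z$. The members other than zero and the whole space are called \emph{proper}. They are always counted with multiplicity, that is, once for each index $j$.

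\section{Preliminaries}

Here we state the results that will be quoted and prove four general auxiliary statements.

\subsection{GIT}

\begin{Fact}\label{fact:GIT}
Let $H$ be a connected reductive group over an algebraically closed field, acting on a scheme $Z$.

{\rm i)} If $Z$ is affine, then $Z\to Z\catqot H$ maps closed invariant subsets to closed subsets, and disjoint ones to disjoint ones. Each fiber contains a unique closed orbit, which lies in the closure of every orbit of that fiber.

{\rm ii)} If $Z$ is affine and the closure of $H\cdot x$ meets a closed invariant subset $Z'$, then there is a one parameter subgroup $\lambda$ of $H$ with $\lim\lambda(z)\cdot x\in Z'$.

{\rm iii)} Let $\chi$ be a character of $H$. Suppose that $Z$ is covered by affine open sets $Z_b=\{b\ne0\}$, where the functions $b$ are semi-invariant for positive powers of $\chi$. Then the $Z_b\catqot H$ glue to a quasi-projective good quotient $Z\catqot H$. It is a uniform categorical quotient, and a universal one in characteristic zero.

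{\rm iv)} Call a non-zero vector $y$ in an $H$-module \emph{semistable} if $0\notin\overline{H\cdot y}$, and \emph{stable} if $\lim\lambda(z)\cdot y$ exists for no non-trivial one parameter subgroup $\lambda$. Both conditions are open.
\end{Fact}

Part ii) is Theorem 1.4 of \cite{Kempf}. For the other parts, see \cite{GIT}, Theorems 1.1, 1.10, and 2.1, together with Appendices 1.C and 2.A.

Let $U$ be a finite dimensional $k$-vector space. The group $G\times\GL(U)$ acts on $\Hom(U,W)$ by $(g,h)\cdot f=gfh^{-1}$. We write $[f]$ for the image of $f$ in $\Hom(U,W)\catqot G$. A pair $(\nu,\lambda)$ of one parameter subgroups acts on $\Hom(U^i(\lambda),W^j(\nu))$ with weight $j-i$. Hence
\begin{equation}\label{eq:limit}
\lim \nu(z)f\lambda(z)^{-1}\text{ exists}\quad\Longleftrightarrow\quad f\bigl(U_j(\lambda)\bigr)\subseteq W_j(\nu)\text{ for all }j,
\end{equation}
and in this case the limit is the associated graded map $\gr f$. The same holds over any extension field of $k$.

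\begin{Lem}\label{lem:lift}
Let $L\supseteq k$ be an algebraically closed field, $f\in\Hom(U,W)_L$, and $\lambda$ a one parameter subgroup of $\GL(U)$ such that $\lim\lambda(z)\cdot[f]$ exists. Then there are an integer $l>0$ and a one parameter subgroup $\nu$ of $G_L$ with
\[
f\bigl(U_j(\lambda^l)\bigr)\subseteq (W_L)_j(\nu)\quad\text{for all }j.
\]
\end{Lem}

\begin{proof}
We work over $L$. Let $G\times\Gm$ act on $\Hom(U,W)\times\mathbb A^1$ by
\[
(g,z)\cdot(f',t)=\bigl(gf'\lambda(z)^{-1},\,z^{-1}t\bigr),
\]
and let $Z$ be the closure of the orbit of $(f,1)$. By Facts \ref{fact:GIT}, i), the image of $Z$ in $(\Hom(U,W)\catqot G)\times\mathbb A^1$ is closed. It contains the points $(\lambda(z)\cdot[f],z^{-1})$, hence also their limit. Thus $Z$ meets the closed invariant set $\{t=0\}$. By Facts \ref{fact:GIT}, ii), the point $(f,1)$ has a limit in this set under some one parameter subgroup $z\mapsto(\nu(z),z^l)$. The second coordinate shows $l>0$, and (\ref{eq:limit}) applies to the first.
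\end{proof}

\begin{Prop}\label{prop:quotient}
Let $\Y$ be a $\GL(U)$-module on which the scalar matrices act with negative weights only. Let $R$ be a separated scheme with a $\GL(U)$-action, and $\gamma\colon R\to\Y\setminus\{0\}$ an injective equivariant morphism. Assume:
\begin{itemize}
\item[$(*)$] If $x\in R$ and $\lambda$ is a one parameter subgroup of $\SL(U)$ such that $\lim\lambda(z)\cdot\gamma(x)$ exists in $\Y$, then $\lim\lambda(z)\cdot x$ exists in $R$.
\end{itemize}
Then there is a quasi-projective good quotient $\pi\colon R\to R\catqot\GL(U)$ as in Facts {\rm\ref{fact:GIT}, iii)}. For every $x\in R$, there is a one parameter subgroup $\lambda$ of $\SL(U)$ such that $\lim\lambda(z)\cdot x$ lies in the closed orbit of $\pi^{-1}(\pi(x))$.
\end{Prop}

\begin{proof}
Since $\gamma$ is quasi-finite and separated, $R$ is quasi-affine, by Zariski's main theorem. The algebra $\Gamma(R,\Oh_R)$ is a union of finite dimensional $\GL(U)$-modules. A sufficiently large finitely generated invariant subalgebra therefore gives an equivariant open embedding of $R$ into an affine scheme $\overline R$, such that $\gamma$ extends to a morphism $\overline R\to\Y$.

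Let $x\in R$. By $(*)$, no one parameter subgroup of $\SL(U)$ takes $x$ to a limit in $\overline R\setminus R$, and none takes $\gamma(x)$ to $0$. By Facts \ref{fact:GIT}, ii) and i), there are $\SL(U)$-invariant functions $b'$ on $\overline R$ and $b''$ on $\Y$ with
\[
b'_{|\overline R\setminus R}=0,\quad b'(x)\ne0,\qquad b''(0)=0,\quad b''(\gamma(x))\neq0.
\]
Decomposing them under $\GL(U)/\SL(U)=\Gm$, we may assume $b'(h\,\cdot)=\det(h)^{-e'}b'$ and $b''(h\,\cdot)=\det(h)^{-e''}b''$ for $h\in\GL(U)$. Here $e''>0$, by the hypothesis on the weights. For large $l$, the function $b:=b'\cdot(b''\circ\gamma)^l$ is thus semi-invariant for a positive power of $\det^{-1}$, and $R_b=\overline R_b$ is an affine neighborhood of $x$. So Facts \ref{fact:GIT}, iii), gives the quotient.

The fiber through $x$ lies in $R_b$. By Facts \ref{fact:GIT}, ii), some one parameter subgroup $\lambda$ of $\GL(U)$ takes $x$ to a limit in its closed orbit. As $b(\lambda(z)\cdot x)$ has a finite non-zero limit, $\det\circ\lambda$ is trivial.
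\end{proof}

\subsection{Bounded families of sheaves}

\begin{Fact}\label{fact:sheaves}
{\rm i)} The torsion free sheaves on $X$ with Hilbert polynomial $P$ and $\mu_{\max}$ at most a given constant form a bounded family {\rm(\cite{La1}, Theorem 4.2)}.

{\rm ii)} A family of sheaves is bounded if and only if its members have finitely many Hilbert polynomials and are $m$-regular for a common $m$. If $\A$ is $m$-regular and $n\ge m$, then $\A$ is $n$-regular, and $\A(n)$ is globally generated without higher cohomology {\rm(\cite{HL}, Lemmas 1.7.2 and 1.7.6)}.

{\rm iii)} Given a bounded family of torsion free sheaves and a constant, the saturated subsheaves of its members whose degree is at least this constant form a bounded family {\rm(\cite{HL}, Lemma 1.7.9)}.

{\rm iv)} Let $q\colon U\otimes\Oh_X(-n)\to\A$ be a quotient, $\lambda$ a one parameter subgroup of $\GL(U)$, and $\A_j$ the image of $U_j(\lambda)\otimes\Oh_X(-n)$. The limit of $q\circ\lambda(z)^{-1}$ in the quot scheme is
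\[
\gr q\colon\ \bigoplus_jU^j(\lambda)\otimes\Oh_X(-n)\lra\bigoplus_j\A_j/\A_{j-1}
\]
{\rm(\cite{HL}, Lemma 4.4.3)}.
\end{Fact}

For a sheaf $\B$ on $X$, set
\[
e_n(\B):=\frac{\rk\B}{r}\cdot P(n)-h^0\bigl(\B(n)\bigr).
\]
We have to count sections only inside a bounded family. The following elementary estimate can therefore replace the estimates of Le Potier--Simpson type.

\begin{Lem}\label{lem:estimate}
Let $\fS$ be a bounded family of torsion free sheaves with Hilbert polynomial $P$, and let $\B$ range over the subsheaves of its members.

{\rm i)} There are $c>0$ and $n_0$ with $e_n(\B)\ge-cn^{d-1}$ for all $\B$ and all $n\ge n_0$.

{\rm ii)} Given $c'$, there are $c''>0$ and $n_1$ with $e_n(\B)>c'n^{d-1}$ for all $\B$ of degree less than $-c''$ and all $n\ge n_1$.
\end{Lem}

\begin{proof}
Choose a finite morphism $\psi\colon X\to\mathbb P^d$ with $\psi^\star\Oh(1)=\Oh_X(1)$. The sheaves $\psi_\star\A$, $\A\in\fS$, are torsion free and form a bounded family. Choose $a\ge0$ such that all the sheaves $(\psi_\star\A)^\vee(a)$ are globally generated. Then every $\psi_\star\A$ embeds into a direct sum of copies of $\Oh(a)$.

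Intersecting with the partial sums, we get a filtration of $\psi_\star\B$ with $b:=\deg(\psi)\cdot\rk\B$ non-zero quotients, all contained in $\Oh(a)$. Their double duals $\Oh(a_1),\dots,\Oh(a_b)$ satisfy
\[
a_i\le a,\qquad a_1+\dots+a_b=\deg\psi_\star\B=\deg\B+\rk\B\cdot\deg\psi_\star\Oh_X.
\]
With $p(t):=\binom{t+d}{d}$, this gives
\[
h^0\bigl(\B(n)\bigr)\le b\cdot p(n+a),\qquad n\ge0.
\]
Moreover, given $a'>0$, one of the $a_i$ is at most $-a'$ as soon as $\deg\B$ is sufficiently negative. In that case,
\[
h^0\bigl(\B(n)\bigr)\le(b-1)\cdot p(n+a)+p(n-a'),\qquad n\ge a'.
\]
Both bounds are polynomials in $n$ with the same leading term $bn^d/d!$ as $(\rk\B/r)P(n)$. In the second one, the coefficient of $n^{d-1}$ tends to $-\infty$ as $a'$ grows. Since $b$ takes finitely many values, both assertions follow.
\end{proof}

\subsection{Extension of the structure group}

A principal $G$-bundle on a big open subset of $X$ is \emph{Ramanathan-semistable} if the following holds for every maximal parabolic subgroup $Q$ and every reduction $\QQ$ to $Q$ over a big open subset: the bundle with fiber $\operatorname{Lie}G/\operatorname{Lie}Q$ associated to $\QQ$ has non-negative degree \cite{Ra1}.

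\begin{Thm}[Ramanan--Ramanathan, Langer]\label{thm:RRL}
There is a constant, depending only on $(X,\Oh_X(1))$ and $\varrho$, which bounds $\mu_{\max}$ of the vector bundle with fiber $W$ associated to any Ramanathan-semistable principal $G$-bundle on a big open subset of $X$.
\end{Thm}

See \cite{RR}, Theorem 3.18, in characteristic zero and \cite{La2}, Theorem 8.4, in positive characteristic.

\subsection{Families and an extension property}\label{sub:ext}

Let $S$ be a scheme and $\iota\colon\Omega\subseteq S\times X$ an open subset whose fibers over $S$ are big. The local rings of $S\times X$ outside $\Omega$ have depth at least two, so that
\begin{equation}\label{eq:Hartogs}
\iota_\star\Oh_\Omega=\Oh_{S\times X}
\end{equation}
(\cite{EGA}, (6.3.1) and (5.10.5)). For a vector bundle $\B$, put
\[
\HH(\B):=\SHom(\B,W\otimes\Oh)\catqot G=\Spec\bigl(\Sym^\star(\B\otimes V)^G\bigr).
\]
This is a locally trivial fiber bundle, and its formation commutes with every base change.

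Let $\A_S$ be an $S$-flat family of torsion free sheaves on $X$, and $\Omega$ the set where it is locally free. The formation of $\Omega$ commutes with base change (\cite{HL}, Lemma 2.1.7), and its fibers are big. By (\ref{eq:Hartogs}) and adjunction, an algebra homomorphism $\tau_S\colon\Sym^\star(\A_S\otimes V)^G\to\Oh_{S\times X}$ is the same as a section of $\HH(\A_{S|\Omega})$. Pulling back this section defines the pullback of $(\A_S,\tau_S)$. The pair is a \emph{family of (semistable, stable) singular principal $G$-bundles} if its pullback to every point of $S$ is such an object.

In the same way, a section of $\Isom(\A,W\otimes\Oh_X)/G$ over any big open set defines a homomorphism $\tau$. Its determinant $\det\A\to\Oh_X$ is invertible on a big open set, hence everywhere. So $(\A,\tau)$ is a singular principal $G$-bundle. This justifies the definition of $\df_\beta$.

\begin{Lem}\label{lem:closed}
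Let $B$ be a scheme, $\Omega\subseteq B\times X$ an open subset which meets every fiber over $B$, and $C\subseteq\Omega$ a closed subscheme. There is a closed subscheme $B'\subseteq B$ such that a morphism $S\to B$ factors through $B'$ if and only if $C\times_BS=\Omega\times_BS$.
\end{Lem}

\begin{proof}
The assertion is local on $B$, so we may assume $B\times\{o\}\subseteq\Omega$ for a point $o\in X$. Let $X_l$ be the $l$th infinitesimal neighborhood of $o$. Expand the equations of $C\cap(B\times X_l)$ in a $k$-basis of $\Oh_{X_l}$, and let $B'$ be defined by all the coefficients, for all $l$. Then $S\to B$ factors through $B'$ if and only if $C\times_BS$ contains every $S\times X_l$.

Suppose this is the case. By Krull's intersection theorem, the ideal of $C\times_BS$ vanishes on a neighborhood of $S\times\{o\}$. This neighborhood contains the generic points of all fibers over $S$, hence all associated points of $S\times X$. So the ideal is zero. The converse is clear.
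\end{proof}

\section{Semistability and global sections}

In this section, semistability is expressed by counting global sections. The essential point is that the criterion may be applied to flags which are not defined over the function field.

\subsection{Flags at the geometric generic point}

Let $K$ be the function field of $X$ and $L$ an algebraic closure of $K$. For a singular principal $G$-bundle $(\A,\tau)$, let $\A_K$ be the generic fiber of $\A$ and $\A_L:=\A_K\otimes_KL$. A \emph{frame} is a point of $\PP$ over $\Spec L\to X$. The frames are isomorphisms $\varphi\colon\A_L\to W_L$, and they form one $G(L)$-orbit. A \emph{$G$-flag} is a filtration $F$ of $\A_L$ of the form
\[
F_j=\varphi^{-1}\bigl((W_L)_j(\nu)\bigr),\qquad j\in\Z,
\]
where $\varphi$ is a frame and $\nu$ a one parameter subgroup of $G_L$. It has a proper member if and only if $\nu$ is non-trivial. Fix a maximal torus $T\subseteq G$. After changing the frame, we may assume that $\nu$ is a one parameter subgroup of $T$. In particular, it is then defined over $k$.

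Let $\A_j(F)\subseteq\A$ be the saturated subsheaf with generic fiber $F_j\cap\A_K$. Then $\rk\A_j(F)\le\dim F_j$. We call $F$ \emph{rational} if equality holds for all $j$, that is, if all $F_j$ are defined over $K$. A reduction $\beta$ has a rational $G$-flag, formed by the spaces $\A_j(\beta)_L$.

\begin{Lem}\label{lem:rational}
Every rational $G$-flag is the flag of a reduction.
\end{Lem}

\begin{proof}
Let $F$ be given by $\varphi$ and $\nu\colon\Gm\to T$. The scheme theoretic stabilizer in $G$ of the filtration $W_\bullet(\nu)$ has the same points as $Q_G(\nu)$. It also has the same Lie algebra, namely the part of $\operatorname{Lie}G$ of non-positive weight. So it equals $Q_G(\nu)$, and $G/Q_G(\nu)$ is a closed subscheme of a flag variety of $W$. Consequently, $\PP/Q_G(\nu)$ is a closed subscheme of the corresponding flag bundle of $\A$.

Now $F$ is a $K$-valued point of this flag bundle. It lies in $\PP/Q_G(\nu)$, because it does so over $L$. The resulting rational section of $\PP/Q_G(\nu)$ extends to a big open set, since $G/Q_G(\nu)$ is projective.
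\end{proof}

For the flag $F$ of a reduction $\beta$, we write $M(F):=M(\beta)$. This is a sum over the proper members of $F$.

\begin{Lem}\label{lem:short}
There is an integer $N>0$, depending only on $\varrho$, with the following property. For every $G$-flag $F$, there are $G$-flags $F^1,\dots,F^l$, each with at most $N$ proper members, whose proper members taken together are exactly those of $F$, multiplicities included.
\end{Lem}

\begin{proof}
Fix a basis of $W$ consisting of $T$-eigenvectors. For each ordering $w_1,\dots,w_r$ of it, with weights $\chi_1,\dots,\chi_r$, consider the monoid of those $\nu\colon\Gm\to T$ which satisfy
\[
\langle\nu,\chi_1\rangle\le\dots\le\langle\nu,\chi_r\rangle.
\]
Every $\nu$ lies in one of these $r!$ monoids, and each monoid is finitely generated, by Gordan's lemma. Choose generators, and let $N$ bound the numbers of proper members of their filtrations.

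For $\nu$ in the above monoid, the proper members of $W_\bullet(\nu)$ are the subspaces $\langle w_1,\dots,w_i\rangle$, $0<i<r$, with the multiplicities $\langle\nu,\chi_{i+1}-\chi_i\rangle\ge 0$. These are additive in $\nu$. If $F$ is given by $(\varphi,\nu)$, write $\nu=\nu_1+\dots+\nu_l$ as a sum of generators and let $F^i$ be given by $(\varphi,\nu_i)$.
\end{proof}

We call a $G$-flag \emph{short} if it has at most $N$ proper members, and $F^1,\dots,F^l$ a \emph{short decomposition} of $F$. Note that $F$ is rational if and only if all the $F^i$ are, and that then $M(F)=\sum_iM(F^i)$.

\subsection{Boundedness}

\begin{Prop}\label{prop:bounded}
The sheaves which underlie the semistable singular principal $G$-bundles with Hilbert polynomial $P$ and their admissible deformations form a bounded family.
\end{Prop}

\begin{proof}
Let $(\A,\tau)$ be semistable. For a reduction $\beta$, the Riemann--Roch theorem gives
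\begin{equation}\label{eq:degree}
M(\beta)(t)=-\sum_j\deg\A_j(\beta)\cdot\frac{t^{d-1}}{(d-1)!}+\text{lower order terms}.
\end{equation}
Suppose that $Q=Q_G(\nu)$ is a maximal parabolic subgroup. The characters $\prod_j\det(W_j(\nu))^{-1}$ and $\det(\operatorname{Lie}G/\operatorname{Lie}Q)$ of $Q$ are both positive on $\nu$. The character group of $Q$ has rank one, so they are positive rational multiples of each other. For any reduction to $Q$, the first character defines a line bundle of non-negative degree, by (\ref{eq:degree}). Hence so does the second, and $\PP$ is Ramanathan-semistable. By Theorem \ref{thm:RRL}, there is a constant $C\ge0$, independent of $(\A,\tau)$, which bounds the degrees of all subsheaves of $\A$ from above.

Let $\beta$ be admissible, and $F^1,\dots,F^l$ a short decomposition of its flag. The polynomials $M(F^i)$ are non-negative and have sum zero, so they vanish. By (\ref{eq:degree}), $\sum_j\deg\A_j(F^i)=0$. This sum has at most $N$ non-zero terms, each at most $C$. It follows that $\deg\A_j(\beta)\ge-NC$ for all $j$. Thus every subsheaf of $\A_j(\beta)/\A_{j-1}(\beta)$ has degree at most $(N+1)C$, and $\mu_{\max}(\gr\A)\le(N+1)C$. We conclude with Facts \ref{fact:sheaves}, i).
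\end{proof}

Choose $m$ such that all these sheaves are $m$-regular. From now on, $\fS$ is the bounded family of \emph{all} $m$-regular torsion free sheaves with Hilbert polynomial $P$.

\subsection{The criterion}

Let $(\A,\tau)$ be a singular principal $G$-bundle with $\A\in\fS$. For $n\ge m$ and any $G$-flag $F$, rational or not, define
\[
M_n(F):=\sum_{j\in\Z}\Bigl(\frac{\dim F_j}{r}\cdot P(n)-h^0\bigl(\A_j(F)(n)\bigr)\Bigr).
\]
Only the proper members contribute. Hence $M_n(F)=\sum_iM_n(F^i)$ for a short decomposition.

\begin{Prop}\label{prop:sections}
There is an $n\ge m$ such that the following holds for all singular principal $G$-bundles $(\A,\tau)$ with $\A\in\fS$.

{\rm i)} $(\A,\tau)$ is semistable if and only if $M_n(F)\ge0$ for every $G$-flag $F$.

{\rm ii)} Suppose that $(\A,\tau)$ is semistable. Then $M_n(F)=0$ if and only if $F$ is the flag of an admissible reduction. In this case, all the sheaves $\A_j(F)$ are $n$-regular.
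\end{Prop}

\begin{proof}
Take $c$ from Lemma \ref{lem:estimate}, i), and $c''$ from part ii) with $c':=Nc$. We have
\[
M_n(F)=\sum_je_n\bigl(\A_j(F)\bigr)+\frac{P(n)}{r}\cdot\sum_j\bigl(\dim F_j-\rk\A_j(F)\bigr).
\]
First let $F$ be short. We distinguish three cases. In each of them, the lower bound on $n$ is independent of $(\A,\tau)$ and $F$.
\begin{itemize}
\item[A.] \emph{$F$ is not rational.} Then $M_n(F)\ge P(n)/r-Ncn^{d-1}>0$ for large $n$, because $P$ has degree $d$.
\item[B.] \emph{$F$ is rational, and some $\A_j(F)$ has degree less than $-c''$.} Then $M_n(F)>0$ for all large $n$, by the choice of $c''$. For fixed $F$, we have $M_n(F)=M(F)(n)$ eventually, so $M(F)\succ0$ as well.
\item[C.] \emph{$F$ is rational, and all $\A_j(F)$ have degree at least $-c''$.} These sheaves lie in a bounded family, by Facts \ref{fact:sheaves}, iii). For large $n$, they are $n$-regular, and $M_n(F)=M(F)(n)$. Since $F$ is short, only finitely many polynomials $M(F)$ occur. So, for large $n$, the number $M_n(F)$ is positive, zero, or negative exactly when $M(F)$ is.
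\end{itemize}

Fix an $n$ which is large enough in all three cases. By Lemmas \ref{lem:rational} and \ref{lem:short}, $(\A,\tau)$ is semistable if and only if $M(F)\succeq0$ for all short rational $F$. By A--C, this is equivalent to $M_n(F)\ge0$ for all short $F$, hence for all $F$. This proves i).

For ii), take a short decomposition of $F$. By semistability, $M_n(F)=0$ if and only if $M_n(F^i)=0$ for all $i$. Likewise, $F$ comes from an admissible reduction if and only if all $F^i$ are rational with $M(F^i)=0$. Both conditions say that every $F^i$ falls under C and has $M(F^i)=0$. This also gives the regularity.
\end{proof}

\section{The proof of the main theorem}

We fix $n$ as in Proposition \ref{prop:sections} and a $k$-vector space $U$ of dimension $P(n)$.

\subsection{Construction of the parameter space}

Let $\fQ$ be the open subscheme of the quot scheme formed by the quotients $q\colon U\otimes\Oh_X(-n)\to\A$ for which $\A\in\fS$ and $U\to H^0(\A(n))$ is bijective. The group $\GL(U)$ acts on it by $h\cdot q=q\circ h^{-1}$.

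Let $I=\bigoplus_iI_i:=\Sym^\star(U\otimes V)^G$ be the coordinate algebra of $\Hom(U,W)\catqot G$. The maximal minors span a subspace $\bigwedge^rU\subseteq I_r$. Choose $s\ge r$ such that $I_1,\dots,I_s$ generate $I$. Then $\Hom(U,W)\catqot G$ is closed in $\bigoplus_{i=1}^sI_i^\vee$. Set
\[
\E:=\bigoplus_{i=1}^sI_i^\vee\otimes\Oh_X(in),\qquad\Y:=H^0(X,\E).
\]
The space $\Y$ is a $\GL(U)$-module, and the scalar matrices act on its $i$th summand with weight $-i$.

\begin{Prop}\label{prop:parameter}
There is a locally closed $\GL(U)$-invariant subscheme $\fR\subseteq\fQ\times\Y$ whose $S$-valued points are the pairs $(q_S,\tau_S)$, where $q_S$ is an $S$-valued point of $\fQ$ with quotient sheaf $\A_S$ and $(\A_S,\tau_S)$ is a family of singular principal $G$-bundles.
\end{Prop}

\begin{proof}
Let $q_S$ be given. On the set $\Omega$ where $\A_S$ is locally free, $q_S$ splits locally. Hence it induces a surjection on the algebras of invariants, and we have closed embeddings
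\[
\HH(\A_{S|\Omega})\subseteq\HH\bigl(U\otimes\Oh_\Omega(-n)\bigr)\subseteq\E_\Omega
\]
which are compatible with base change. Here $\E_\Omega$ is the total space of the pullback of $\E$. By (\ref{eq:Hartogs}), the sections of $\E_\Omega$ are the $S$-valued points of $\Y$. So a homomorphism $\tau_S$ is the same as an $S$-valued point of $\Y$ which, as a section over $\Omega$, factors through $\HH(\A_{S|\Omega})$. Apply Lemma \ref{lem:closed} to $B=\fQ\times\Y$ and to the preimage $C$ of $\HH(\A_{B|\Omega})$ under the tautological section. This gives a closed subscheme $B'$ which represents all pairs $(q_S,\tau_S)$.

For a point $(q,y)$ of $B'$, the determinant of the section $\sigma$ is a homomorphism $\det\A\to\Oh_X$. Since $\deg\A=0$, it is either zero or an isomorphism. The second alternative holds if and only if $(\A,\tau)$ is a singular principal $G$-bundle. It also holds if and only if the map $\bigwedge^rU\to H^0(\Oh_X(rn))$ given by $y$ is non-zero. This is an open condition, and it defines $\fR\subseteq B'$.
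\end{proof}

The \emph{Gieseker morphism} is the projection
\[
\gamma\colon\fR\lra\Y\setminus\{0\}.
\]
Trivialize $\Oh_X(1)$ at the generic point of $X$. This embeds $\Y$ linearly and equivariantly into $\bigoplus_iI_i^\vee\otimes_kL$. For a point $x=(q,\tau)$ of $\fR$, it also embeds $U=H^0(\A(n))$ into $\A_K$. By construction, for every frame $\varphi$,
\begin{equation}\label{eq:Gies}
\gamma(x)=[f],\qquad\text{where }f:=\varphi\circ q\in\Hom(U,W)_L.
\end{equation}
A limit in a linear representation exists if and only if the components of positive weight vanish. So limits of $\gamma(x)$ in $\Y$ are the same as limits of $[f]$ in $(\Hom(U,W)\catqot G)_L$.

\begin{Lem}\label{lem:injective}
The morphism $\gamma$ is injective.
\end{Lem}

\begin{proof}
The point $\gamma(x)$ determines the maximal minors of the surjection $f\colon U_L\to W_L$, hence its kernel. Thus it determines the kernel of $q$ at the generic point. Since $\A$ is torsion free, it determines $q$, and therefore $x=(q,\gamma(x))$.
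\end{proof}

\subsection{The group action}

Let $x=(q,\tau)$ be a point of $\fR$ and $F$ a $G$-flag of $(\A,\tau)$. Inside $\A_L$, we have
\[
U\cap F_j=H^0\bigl(\A_j(F)(n)\bigr).
\]
We say that a one parameter subgroup $\lambda$ of $\GL(U)$ is \emph{adapted to $F$} if $U_j(\lambda)=U\cap F_j$ for all $j$. Such a subgroup always exists.

Write $\det\lambda(z)=z^{w(\lambda)}$. With $\varepsilon_j:=1$ for $j\ge0$ and $\varepsilon_j:=0$ for $j<0$, we have
\[
w(\lambda)=\sum_j\bigl(\varepsilon_j\dim U-\dim U_j(\lambda)\bigr),\qquad 0=\sum_j\bigl(\varepsilon_j\,r-\dim F_j\bigr).
\]
The first formula is checked on each weight space. The second is the same formula for $\nu$, which has trivial determinant. Subtracting $P(n)/r$ times the second from the first, we find
\[
w(\lambda)=\sum_j\Bigl(\frac{\dim F_j}{r}\cdot P(n)-\dim U_j(\lambda)\Bigr).
\]
This gives the only weight estimate that we need:
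\begin{equation}\label{eq:key}
U_j(\lambda)\subseteq F_j\text{ for all }j\quad\Longrightarrow\quad w(\lambda)\ge M_n(F),
\end{equation}
with equality if and only if $\lambda$ is adapted to $F$.

\begin{Prop}\label{prop:limits}
Let $x=(q,\tau)$ be a point of $\fR$ such that $(\A,\tau)$ is semistable.

{\rm i)} Let $\lambda$ be a one parameter subgroup of $\SL(U)$ such that $\lim\lambda(z)\cdot\gamma(x)$ exists. Then a positive power of $\lambda$ is adapted to the flag of an admissible reduction.

{\rm ii)} Let $\lambda$ be adapted to the flag of an admissible reduction $\beta$. Then $\lambda$ lies in $\SL(U)$, and $\lim\lambda(z)\cdot x$ exists in $\fR$ and represents $\df_\beta(\A,\tau)$. Moreover, $\lambda$ is trivial if and only if $\beta$ is a reduction to the trivial one parameter subgroup.
\end{Prop}

\begin{proof}
Ad i). By (\ref{eq:Gies}) and Lemma \ref{lem:lift}, there are $l>0$ and a $G$-flag $F$ with $U_j(\lambda^l)\subseteq F_j$ for all $j$. By (\ref{eq:key}) and Proposition \ref{prop:sections}, i),
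\[
0=w(\lambda^l)\ge M_n(F)\ge0.
\]
Hence $\lambda^l$ is adapted to $F$, and $F$ is the flag of an admissible reduction, by Proposition \ref{prop:sections}, ii).

Ad ii). Let $F$ be the flag of $\beta$. By (\ref{eq:key}) and Proposition \ref{prop:sections}, ii), we have $w(\lambda)=M_n(F)=0$, and the sheaves $\A_j:=\A_j(\beta)$ are $n$-regular. So $U_j(\lambda)=H^0(\A_j(n))$ generates $\A_j(n)$. In particular, $U_j(\lambda)$ is proper exactly when $F_j$ is, which proves the last assertion.

By Facts \ref{fact:sheaves}, iv), $\lim\lambda(z)\cdot q$ is the quotient $\gr q\colon U\otimes\Oh_X(-n)\to\gr\A$. The map $U\to H^0(\gr\A(n))$ is bijective, because $H^1(\A_j(n))=0$ for all $j$. Also, $\gr\A\in\fS$, by the choice of $m$. Thus $\gr q\in\fQ$, and $\gr q$ and $\df_\beta(\A,\tau)$ define a point $x_0$ of $\fR$.

Let $\nu$ be the one parameter subgroup of $\beta$. Choose a frame $\varphi$ in the $Q_G(\nu)$-bundle $\QQ$ given by $\beta$, and put $f:=\varphi\circ q$. By definition, $\gr\varphi$ is a frame of $\df_\beta(\A,\tau)$. Now (\ref{eq:limit}) and (\ref{eq:Gies}) give
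\[
\gamma(x_0)=[\gr\varphi\circ\gr q]=[\gr f]=\lim\bigl[\nu(z)f\lambda(z)^{-1}\bigr]=\lim\lambda(z)\cdot\gamma(x).
\]
So $x_0$ is the limit of $\lambda(z)\cdot x$ in $\fQ\times\Y$, and hence in the subscheme $\fR$.
\end{proof}

Passing from $\lambda$ to a positive power affects neither the existence nor the value of a limit. In the situation of i), the limit of $\lambda(z)\cdot x$ therefore exists in $\fR$ and represents an admissible deformation.

\begin{Thm}\label{thm:compare}
Let $x=(q,\tau)$ be a point of $\fR$. Then $(\A,\tau)$ is (semi)stable if and only if the vector $\gamma(x)$ is (semi)stable for the action of $\SL(U)$.
\end{Thm}

\begin{proof}
Suppose that $(\A,\tau)$ is not semistable. By Proposition \ref{prop:sections}, there is a $G$-flag $F$ with $M_n(F)<0$. Let $\lambda$ be adapted to $F$, so that $w(\lambda)<0$. By (\ref{eq:limit}) and (\ref{eq:Gies}), $\lim\lambda(z)\cdot\gamma(x)$ exists. Since the scalar matrices have negative weights on $\Y$, the one parameter subgroup $z\mapsto z^{-w(\lambda)}\lambda(z)^{P(n)}$ of $\SL(U)$ takes $\gamma(x)$ to $0$. So $\gamma(x)$ is neither semistable nor stable.

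Suppose that $(\A,\tau)$ is semistable. By Proposition \ref{prop:limits}, every limit of $\gamma(x)$ under a one parameter subgroup of $\SL(U)$ lies in $\gamma(\fR)$ and is thus non-zero. By Facts \ref{fact:GIT}, ii), $\gamma(x)$ is semistable. The same proposition shows that a non-trivial one parameter subgroup of $\SL(U)$ has a limit at $\gamma(x)$ if and only if there is an admissible reduction to a non-trivial one parameter subgroup of $G$. This settles the assertion on stability.
\end{proof}

\subsection{Conclusion of the proof}

By Theorem \ref{thm:compare} and Facts \ref{fact:GIT}, iv), the (semi)stable objects form an invariant open subscheme $\fR^{\rm (s)s}\subseteq\fR$. The morphism $\gamma\colon\fR^{\rm ss}\to\Y\setminus\{0\}$ is injective, by Lemma \ref{lem:injective}, and it satisfies condition $(*)$ of Proposition \ref{prop:quotient}. Indeed, the required limit $x_0$ exists in $\fR$, by Proposition \ref{prop:limits}. The vector $\gamma(x_0)$ lies in the closure of $\SL(U)\cdot\gamma(x)$ and is thus semistable, whence $x_0\in\fR^{\rm ss}$. In particular, admissible deformations are semistable. We obtain the quasi-projective good quotient
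\[
\pi\colon\fR^{\rm ss}\lra{\rm M}^{\rm ss}:={\rm M}^{\rm ss}_P(\varrho):=\fR^{\rm ss}\catqot\GL(U).
\]
It remains to check the three conditions from the introduction. Note that the orbits in $\fR^{\rm (s)s}$ correspond bijectively to the isomorphy classes of (semi)stable objects with Hilbert polynomial $P$.

\medskip\noindent\emph{Condition} 3. By Proposition \ref{prop:limits}, ii), an object and its admissible deformations have the same image under $\pi$. Conversely, every point of a fiber of $\pi$ has a limit in the closed orbit of that fiber under a one parameter subgroup of $\SL(U)$, by Proposition \ref{prop:quotient}. This limit represents an admissible deformation, by Proposition \ref{prop:limits}. So the fibers of $\pi$ are exactly the S-equivalence classes.

\medskip\noindent\emph{Condition} 2. For $x\in\fR^{\rm s}$, the one parameter subgroup in Proposition \ref{prop:quotient} must be trivial, by Theorem \ref{thm:compare}. Thus the orbit of $x$ is closed in $\fR^{\rm ss}$. If $\pi(x')=\pi(x)$, then $x$ lies in the closure of the orbit of $x'$. Since $\fR^{\rm s}$ is open, $x'$ is stable. Its orbit is therefore closed and equals that of $x$. It follows that $\fR^{\rm s}$ is the full preimage of the open subscheme
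\[
{\rm M}^{\rm s}:={\rm M}^{\rm ss}\setminus\pi\bigl(\fR^{\rm ss}\setminus\fR^{\rm s}\bigr),
\]
and that the fibers over ${\rm M}^{\rm s}$ are single orbits.

\medskip\noindent\emph{Condition} 1. Let $(\A_S,\tau_S)$ be a family of (semi)stable objects. Its fibers are $n$-regular, so the direct image of $\A_S(n)$ on $S$ is locally free of rank $P(n)$ and commutes with base change. By Proposition \ref{prop:parameter}, every local trivialization of it gives a morphism to $\fR^{\rm (s)s}$ which induces the family. Two morphisms $S\to\fR^{\rm (s)s}$ induce isomorphic families if and only if they differ by a morphism $S\to\GL(U)$. Hence the functors $\underline{\rm M}^{\rm (s)s}_P(\varrho)$ and $h_{\fR^{\rm (s)s}}/h_{\GL(U)}$ have the same Zariski sheafification, and $\pi$ induces the transformations $\vartheta^{\rm (s)s}$.

For the same reason, given $B\to{\rm M}^{\rm (s)s}$, the natural transformations from $h_B\times_{h_{{\rm M}^{\rm (s)s}}}\underline{\rm M}^{\rm (s)s}_P(\varrho)$ to a scheme are the invariant morphisms from $B\times_{{\rm M}^{\rm (s)s}}\fR^{\rm (s)s}$ to that scheme. Condition 1 thus says that $\pi$ is a uniform categorical quotient, and a universal one in characteristic zero. This is part of Proposition \ref{prop:quotient}. \qed

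\end{document}
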